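\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[paper=a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Fractional Bessel processes and non-integer dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
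The sum of the squares of $\delta$ independent copies of a centred Gaussian process has a Laplace transform whose expression makes sense for every real $\delta>0$. For Brownian motion this expression always defines a process, the squared Bessel process. We show that, for fractional Brownian motion with Hurst index $H>1/2$, it defines a process only when $\delta$ is an integer. Together with Eisenbaum's theorem for $H\le 1/2$, this settles the existence problem for all $H$ and $\delta$. We also show that a Mat\'ern covariance on the line admits a non-integer dimension if and only if its smoothness is at most $1/2$ or belongs to $\N+1/2$, and that $\exp(-|t|^\alpha)$ admits one if and only if $\alpha\le1$.
\end{abstract}

\maketitle

\section{Introduction}

The squared norm of a Brownian motion in $\R^\delta$ is a diffusion whose law depends on $\delta$ only through a drift coefficient. One can therefore give $\delta$ any positive value. The resulting squared Bessel processes retain the additivity of the Euclidean picture: adding independent processes adds their dimensions \cite{SW}.

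It is natural to attempt the same continuation for other Gaussian processes. Without the Markov property there is no drift to adjust, but additivity still dictates what the finite-dimensional Laplace transforms must be. The processes obtained in this way, when they exist, are called \emph{permanental}. They describe local times of Markov processes \cite{EK09,KMR}, and they serve in statistics as models with Gamma marginals, see e.g.\ \cite{BCG}.

The difficulty is that the continued formula need not be the Laplace transform of a positive measure. In this paper we decide when it is for fractional Brownian motion, and we treat the two most common families of stationary covariances on the line. We find that, as soon as the process is smoother than Brownian motion, the continuation typically fails at \emph{every} non-integer dimension, however large.

\subsection{From Bessel processes to fractional Bessel processes}

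Let $X$ be a centred Gaussian process on a set $T$, with covariance $K$. For $\delta\in\N:=\{1,2,\dots\}$, let $Y$ be the sum of the squares of $\delta$ independent copies of $X$. Given $t_1,\dots,t_n\in T$, set $C:=(K(t_i,t_j))_{i,j}$. Then
\begin{equation}\label{laplace}
\E\exp\Big(-\frac12\sum_{i=1}^n\lambda_iY_{t_i}\Big)=\det(I+\Lambda C)^{-\delta/2},\qquad \lambda\in\R_+^n,
\end{equation}
where, here and below, $\Lambda:=\diag(\lambda)$.

For a real $\delta>0$, we call a covariance matrix $C$ \emph{$\delta$-admissible} if the right-hand side of \eqref{laplace} is the Laplace transform of a probability measure on $\R_+^n$. We call $K$ $\delta$-admissible if all its finite matrices are. By Kolmogorov's theorem, this means that a non-negative process satisfying \eqref{laplace} exists; it is the permanental process of index $\delta/2$. We set
\[
\W(K):=\{\delta>0:\ K\text{ is $\delta$-admissible}\}.
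\]
This is a relatively closed additive subsemigroup of $(0,\infty)$ which contains $\N$.

Our main example is the covariance of fractional Brownian motion,
\[
K_H(t,u):=\tfrac12\big(|t|^{2H}+|u|^{2H}-|t-u|^{2H}\big),\qquad 0<H<1.
\]
For integer $\delta$, the process $\sqrt Y$ is then the fractional Bessel process studied in \cite{HN}. Eisenbaum \cite{E03} proved that
\begin{equation}\label{rough}
\W(K_H)=(0,\infty)\qquad (H\le 1/2),
\end{equation}
and used this to build families of processes with the additivity property. For $H>1/2$ the square of fractional Brownian motion is not infinitely divisible, see \cite{EK06}. This says that $\W(K_H)$ misses a neighbourhood of $0$. It leaves open whether there is a fractional Bessel process of dimension $3/2$, or of all sufficiently large dimensions. To our knowledge, no non-integer $\delta>1$ had been decided for any $H>1/2$.

\subsection{Admissible dimensions of a Gaussian covariance}

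The problem of finding $\W(K)$ goes back to the multivariate Gamma laws of Krishnamoorthy and Parthasarathy \cite{KP}. Vere-Jones \cite{VJ} gave a necessary and sufficient condition, which consists of infinitely many inequalities on generalised permanents and is rarely checkable. The case $\W(K)=(0,\infty)$ is well understood. It was characterised for matrices by Griffiths \cite{Gr} and Bapat \cite{Ba}, and for processes by Eisenbaum and Kaspi \cite{EK06}: up to multiplication of $X$ by a deterministic function, $K$ must be the Green function of a transient Markov process.

Less is known otherwise. An $n\times n$ covariance matrix is admissible for all $\delta>n-1$, as one sees from the diagonal of a Wishart matrix; see \cite{SS,Wei} for thresholds of this kind for other polynomials. These bounds grow with $n$ and say nothing about processes. Shirai and Takahashi \cite{ST} conjectured, in an equivalent form, that every covariance is admissible for all $\delta\ge1$. Br\"and\'en \cite{Br} disproved this: only integer dimensions are admissible for all covariance matrices at once. His counterexamples are matrices chosen for the purpose. For a prescribed process on the line, an $n\times n$ matrix depends only on $n$ times, and there is no apparent reason for it to be a counterexample. Indeed, components of Gaussian Markov processes admit all large dimensions, see Proposition \ref{markov}.

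The closest recent work is that of Le Jan \cite{LJ}. He considers loop-soup occupation fields, which exist for all $\delta$, and shows that on a planar strip they are reflection positive only for integer $\delta$. His proof, like those of \cite{Br,SS} and ours, ends with Gindikin's theorem on Wishart laws \cite{Gi}. Like ours, it reaches that theorem by varying a potential.

\subsection{Outline of the results}

We prove that
\begin{equation}\label{smooth}
\W(K_H)=\N\qquad (H>1/2).
\end{equation}
The obstruction is local. It persists on arbitrarily short time intervals, and for every Gaussian process which looks like such a fractional Brownian motion near a single point (Theorem \ref{local}). We obtain the same conclusion for spectral densities which decay like $|\xi|^{-2s}$, for any non-integer $s>1$ (Theorem \ref{spectral}).

For the Mat\'ern covariance $M_\nu$, with spectral density $(1+\xi^2)^{-\nu-1/2}$, the answer is not monotone in the smoothness $\nu>0$:
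\[
\begin{array}{ll}
\W(M_\nu)=(0,\infty)&\qquad(\nu\le 1/2),\\[2pt]
\W(M_\nu)\supset[\nu-1/2,\infty)&\qquad(\nu\in\N+1/2),\\[2pt]
\W(M_\nu)=\N&\qquad(\text{all other }\nu).
\end{array}
\]
For $K(t,u)=\exp(-|t-u|^\alpha)$ we find $\W(K)=(0,\infty)$ if $\alpha\le1$, and $\W(K)=\N$ if $1<\alpha\le2$. Both families are treated in Theorem \ref{classification}. The existence statements follow from known results, and the non-existence statements are new. For $\nu=5/2,7/2,\dots$ we do not determine the whole set $\W(M_\nu)$.

The idea behind \eqref{smooth} is that fractional Brownian motion contains every Gaussian vector, up to operations which preserve admissibility. We first pin the process to $0$ outside a few distant intervals. Since the fractional Laplacian of order $s=H+1/2$ is non-local, these intervals still interact. Since $1<s<2$, the interaction favours opposite signs. Three nearby sources can then be bound together with weights close to $(1,-2,1)$, and by iterating this we produce multipoles of any even order. These have enough free parameters to reproduce any matrix. The use of weakly coupled wells to imitate a prescribed matrix is familiar from spectral geometry \cite{CdV}. The analytic covariance $\exp(-|t-u|^2)$ cannot be pinned on an interval without vanishing identically, and we treat it by a separate argument.

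\medskip
We begin in Section \ref{sec_prelude} with the finite-dimensional obstruction. Section \ref{sec_operations} introduces the operations and the multipole construction. Fractional processes are treated in Section \ref{sec_fractional}, and the two stationary families in Section \ref{sec_families}. Section \ref{sec_open} lists what remains open, and one technical proof is given in Appendix \ref{sec_appendix}.

\section{A prelude on Wishart matrices}\label{sec_prelude}

The results of this section are known. They describe the obstruction to which all our proofs will be reduced. We write $\Sym_r$ for the space of real symmetric $r\times r$ matrices, and $A\succ0$ if $A$ is positive definite.

We shall use two standard facts on Laplace transforms of probability measures on $\R^n$.
\begin{itemize}
\item[(L1)] Let $F$ be real-analytic on a convex open set $U$. If a Laplace transform equals $F$ on a non-empty open subset of $U$, then it is finite and equal to $F$ on $U$. Indeed, along a line, a finite abscissa of convergence is a singular point \cite[Theorem II.5b]{Wi}.
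\item[(L2)] A finite pointwise limit of Laplace transforms on a neighbourhood of $0$ is, near $0$, the Laplace transform of a probability measure. For measures on $\R_+^n$, the same holds for a continuous limit on $\R_+^n$.
\end{itemize}

The next lemma is the necessity part of Gindikin's theorem \cite{Gi}. The proof by moments is also classical, see \cite{PR}.

\begin{lm}\label{gindikin}
Let $\delta>0$, and let $W$ be a random element of $\Sym_r$ such that
\[
\E\exp\big(-\tfrac12\tr(\Theta W)\big)=\det(I+\Theta)^{-\delta/2}
\]
for all $\Theta\in\Sym_r$ near $0$. Then $\delta\in\N$ or $\delta>r-1$.
\end{lm}

\begin{proof}
For each unit vector $v$, the variable $v^TWv$ has a Gamma law. Hence $W$ is a.s.\ positive semi-definite. Let $m\le r$. The expectation of the leading $m\times m$ minor of $W$ is obtained by differentiating $\det(I+\Theta)^{-\delta/2}$ at $0$, so it is a universal polynomial in $\delta$. For integer $\delta$ we may take $W=GG^T$, with $G$ a standard Gaussian $r\times\delta$ matrix. The Cauchy--Binet formula then identifies this polynomial as $\delta(\delta-1)\cdots(\delta-m+1)$. If $\delta\notin\N$ and $\delta<r-1$, its value for $m=\lfloor\delta\rfloor+2\le r$ is negative, which is impossible.
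\end{proof}

\begin{cor}[see \cite{Br}]\label{gram}
Let $v_1,\dots,v_n\in\R^r$ be such that the matrices $v_iv_i^T$ form a basis of $\Sym_r$. If $C=(\langle v_i,v_j\rangle)_{i,j}$ is $\delta$-admissible, then $\delta\in\N$ or $\delta>r-1$. In particular, if all covariance matrices are $\delta$-admissible, then $\delta\in\N$.
\end{cor}

\begin{proof}
Let $Y$ be the random vector associated with $C$, and define $W\in\Sym_r$ by $v_i^TWv_i=Y_i$ for all $i$. For $\Theta=\sum_i\lambda_iv_iv_i^T$ we have $\tr(\Theta W)=\sum_i\lambda_iY_i$ and $\det(I+\Lambda C)=\det(I+\Theta)$. By (L1), formula \eqref{laplace} holds for all real $\lambda$ near $0$, so Lemma \ref{gindikin} applies.
\end{proof}

\section{Admissible covariances and associated interactions}\label{sec_operations}

Throughout this section $\delta>0$ is fixed, and admissible means $\delta$-admissible.

\subsection{Tilting and pinning}

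Let $K$ be a covariance on $T$ with reproducing kernel Hilbert space $\cH$. For $Z\subset T$, we denote by $K^Z$ the conditional covariance of $X$ given $(X_t)_{t\in Z}$. Equivalently, $K^Z$ is the reproducing kernel of $\{f\in\cH: f|_Z=0\}$. We say that $K^Z$ is obtained by \emph{pinning} on $Z$. The following operations are standard, see e.g.\ \cite{EK09,SS}.

\begin{lm}\label{operations}
Let $C$ be an admissible matrix.
\begin{enumerate}
\item Principal submatrices of $C$ are admissible, and so is $DCD$ for every real diagonal $D$. Limits of admissible matrices are admissible.
\item Formula \eqref{laplace} holds for all $\lambda\in\R^n$ such that $I+C^{1/2}\Lambda C^{1/2}\succ0$. For these $\lambda$, the matrix $C_\lambda:=C(I+\Lambda C)^{-1}$ is admissible.
\item If a kernel $K$ is admissible, then so is $K^Z$ for every $Z\subset T$.
\end{enumerate}
\end{lm}

\begin{proof}
For (1), take marginals, replace $Y_i$ by $D_{ii}^2Y_i$, and use (L2), respectively.

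The first claim in (2) follows from (L1). Now reweight the law of $Y$ by $\exp(-\frac12\langle\lambda,Y\rangle)$ and normalise. The Laplace transform of the new law at $\lambda'\in\R_+^n$ is
\[
\left(\frac{\det(I+\Lambda C+\Lambda'C)}{\det(I+\Lambda C)}\right)^{-\delta/2}=\det(I+\Lambda'C_\lambda)^{-\delta/2}.
\]

For (3), suppose first that $Z$ is finite, and let $C$ be the matrix of $K$ on a finite set containing $Z$. With $\lambda=\tau\mathbf 1_Z$ we have
\[
C_\lambda=C-C_{\cdot Z}\,(C_{ZZ}+\tau^{-1}I)^{-1}C_{Z\cdot},
\]
which tends to the matrix of $K^Z$ as $\tau\to\infty$. For general $Z$, each finite matrix of $K^Z$ is a limit of matrices of $K^{Z_m}$ with $Z_m\subset Z$ finite.
\end{proof}

\subsection{Interactions}

If $C$ is invertible, then $C_\lambda=(C^{-1}+\Lambda)^{-1}$. So admissibility depends only on the off-diagonal entries of $C^{-1}$, which leads to the following definition.

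\begin{df}
A symmetric matrix $J$ is an \emph{admissible interaction} if $(D+J)^{-1}$ is admissible for one, and hence for every, real diagonal $D$ such that $D+J\succ0$.
\end{df}

The diagonal of an interaction plays no role, and we may change it at will.

\begin{lm}\label{interactions}
The class of admissible interactions is closed under convergence of the off-diagonal entries. It is closed under $J\mapsto DJD$ for invertible real diagonal $D$, and in particular under multiplication by positive constants. Moreover, if
\[
J=\begin{pmatrix}J_{11}&J_{12}\\ J_{21}&J_{22}\end{pmatrix}
\]
is an admissible interaction and $J_{22}\succ0$, then so is $J_{11}-J_{12}J_{22}^{-1}J_{21}$.
\end{lm}

\begin{proof}
The first two claims follow from Lemma \ref{operations}(1). For the last one, add to $J_{11}$ a multiple $\tau I$ of the identity, so large that the whole matrix becomes positive definite. The upper left block of its inverse is $(\tau I+J_{11}-J_{12}J_{22}^{-1}J_{21})^{-1}$, and this block is admissible.
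\end{proof}

\subsection{Multipoles}

We now come to the central construction. For $\gamma>0$ and $x_1<\dots<x_n$, let $J^\gamma(x)$ be the matrix with zero diagonal and off-diagonal entries $|x_i-x_j|^{-\gamma}$. The positive sign of these entries is essential.

\begin{prop}\label{universal}
Suppose that, for some $\gamma>0$, the matrix $J^\gamma(x)$ is an admissible interaction for all $n$ and all $x_1<\dots<x_n$. Then every symmetric matrix is an admissible interaction, and $\delta\in\N$.
\end{prop}

\begin{proof}
Call a \emph{source} a pair $(x,p)$, where $x\in\R$ and $p$ is a real monic polynomial of even degree. To sources $(x_i,p_i)$ at distinct points we associate the interaction
\begin{equation}\label{multipole}
J_{ij}=p_i(\partial_{x_i})\,p_j(\partial_{x_j})\,|x_i-x_j|^{-\gamma},\qquad i\ne j.
\end{equation}

\emph{Step 1: every interaction \eqref{multipole} is admissible.} This holds by assumption when all $p_i$ equal $1$. Every real monic polynomial of even degree is a product of real monic quadratics. We show that a source $(x,(z^2+b_1z+b_0)p)$ can be obtained from the three sources
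\[
(x-\gep,p),\qquad (x,p),\qquad (x+\gep,p),
\]
the other sources being unchanged. More precisely, we assume that the configuration with these three sources is admissible for all small $\gep>0$, and we deduce that the configuration with the single source is admissible. Step 1 then follows by induction on the maximal degree and, for a given maximal degree, on the number of sources which attain it.

Label the three sources by $-,0,+$. Let $m$ be the degree of $p$, and set $\gamma':=\gamma+2m$ and $\theta:=2^{-\gamma'}<1$. Since $m$ is even, as $\gep\to0$,
\[
\gep^{\gamma'}J_{0\pm}\to c,\qquad \gep^{\gamma'}J_{+-}\to c\,\theta,\qquad c:=\gamma(\gamma+1)\cdots(\gamma+2m-1)>0.
\]
Introduce the weights
\[
q_\pm:=1\pm b_1\gep/2,\qquad q_0:=-2+b_0\gep^2,
\]
and choose the diagonal entries $J_{++}$ and $J_{--}$ so that
\begin{equation}\label{balance}
J_{a-}\,q_-+J_{a0}\,q_0+J_{a+}\,q_+=0,\qquad a\in\{-,+\}.
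\end{equation}
The block $M$ of $J$ indexed by $\{-,+\}$ then satisfies
\[
\gep^{\gamma'}M\to c\begin{pmatrix}2-\theta&\theta\\ \theta&2-\theta\end{pmatrix}\succ0 .
\]
By Lemma \ref{interactions}, the Schur complement $J'$ obtained by eliminating $-$ and $+$ is an admissible interaction for small $\gep$.

Let $i,j$ denote two of the other sources. Their interactions with $-,0,+$ stay bounded, while $\|M^{-1}\|=O(\gep^{\gamma'})$. Hence $J'_{ij}\to J_{ij}$. Next, \eqref{balance} says that $M^{-1}(J_{-0},J_{+0})^T=-q_0^{-1}(q_-,q_+)^T$. Setting $g(y):=p(\partial_y)p_j(\partial_{x_j})|y-x_j|^{-\gamma}$, we obtain
\[
\begin{split}
q_0J'_{0j}&=q_-g(x-\gep)+q_0\,g(x)+q_+g(x+\gep)\\
&=\gep^2\,(g''+b_1g'+b_0g)(x)+O(\gep^3).
\end{split}
\]
We multiply row and column $0$ by $q_0\gep^{-2}$ and let $\gep\to0$. The limit is the interaction of the configuration with the single source, which is therefore admissible.

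\emph{Step 2: every symmetric matrix $A$ agrees off the diagonal with some interaction \eqref{multipole}.} Take $x_i=i$ and $p_1=1$, and suppose that $p_1,\dots,p_{j-1}$ have been chosen. For $i<j$, the function
\[
g_i(y):=p_i(-\partial_y)\,(y-i)^{-\gamma}
\]
is analytic on $(i,\infty)$ and unbounded as $y\downarrow i$. So $g_1,\dots,g_{j-1}$ are linearly independent near $y=j$: a non-trivial relation would extend analytically down to the largest $i$ which occurs in it, where exactly one term is unbounded. It follows that the linear map
\[
p\mapsto\big(p(\partial)g_i(j)\big)_{i<j}
\]
sends the space of all polynomials onto $\R^{j-1}$. It is then already onto when restricted to polynomials of degree less than some even integer $m$. Adding such a polynomial to $z^m$, we find a monic $p_j$ of degree $m$ with $p_j(\partial)g_i(j)=A_{ij}$ for all $i<j$. This completes Step 2.

The two steps show that every positive definite matrix is an admissible covariance. By taking limits, so is every positive semi-definite matrix. Corollary \ref{gram} gives $\delta\in\N$.
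\end{proof}

We shall apply the proposition in the following form.

\begin{cor}\label{criterion}
Let $c,\gamma>0$. Suppose that, for all $n$ and all $x_1<\dots<x_n$, there are admissible covariance matrices
\[
C_R=I-cR^{-\gamma}J^\gamma(x)+o(R^{-\gamma}),\qquad R\to\infty.
\]
Then $\delta\in\N$.
\end{cor}

\begin{proof}
The admissible interactions $c^{-1}R^\gamma(C_R^{-1}-I)$ converge to $J^\gamma(x)$.
\end{proof}

\begin{rk}
Consider a stationary Gaussian sequence of unit variance whose covariance at lag $k$ is asymptotic to $-ck^{-\gamma}$. Observing it at the times $\lfloor Rx_i\rfloor$, we see from Corollary \ref{criterion} that it admits only integer dimensions. This applies to fractional Gaussian noise with $H<1/2$, although by \eqref{rough} its partial sums admit all dimensions.
\end{rk}

\section{Fractional processes}\label{sec_fractional}

\subsection{The statements}

Let $S$ be an even, positive, measurable function on $\R$. We consider the stationary covariance
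\begin{equation}\label{stat}
K(t,u)=\int_\R e^{i(t-u)\xi}\,S(\xi)\dd\xi
\end{equation}
when $S$ is integrable, and the covariance with stationary increments
\begin{equation}\label{incr}
K(t,u)=\int_\R(e^{it\xi}-1)(e^{-iu\xi}-1)\,S(\xi)\dd\xi
\end{equation}
when $(1\wedge\xi^2)S$ is integrable.

\begin{thm}\label{spectral}
Let $s\in(1,\infty)\setminus\N$. Assume that $1/S$ is locally bounded and that $|\xi|^{2s}S(\xi)$ has a finite positive limit as $|\xi|\to\infty$. If $K$ is given on $\R$ by \eqref{stat} or \eqref{incr}, then $\W(K)=\N$.
\end{thm}

Up to a constant factor, $K_H$ is of the form \eqref{incr} with $S(\xi)=|\xi|^{-1-2H}$. So Theorem \ref{spectral} with $s=H+1/2$ proves \eqref{smooth}. In this range of $s$, stationarity can be dispensed with.

\begin{thm}\label{local}
Let $H\in(1/2,1)$, and let $X$ be a centred Gaussian process with covariance $K$ on an interval with an interior point $t_0$. Assume that there are constants $a_\gep>0$ such that
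\[
\lim_{\gep\downarrow0}\ a_\gep^2\,\E\big[(X_{t_0+\gep t}-X_{t_0+\gep u})^2\big]=|t-u|^{2H},\qquad t,u\in\R.
\]
Then $\W(K)=\N$. In particular \eqref{smooth} holds on every non-degenerate time interval.
\end{thm}

\subsection{Proof of Theorem \ref{spectral}}

Fix $\delta\in\W(K)$. After multiplying $K$ by a constant, we may assume that $|\xi|^{2s}S(\xi)\to1$. We write $\hat f(\xi):=\frac1{2\pi}\int e^{-it\xi}f(t)\dd t$ and
\[
\cE(f,g):=\int_\R|\xi|^{2s}\,\hat f(\xi)\,\overline{\hat g(\xi)}\dd\xi .
\]
For a compact set $A\subset\R$, let $\cH_A$ be the space of real functions in the Sobolev space $H^s(\R)$ which vanish outside $A$. On $\cH_A$ we have $\sup|\hat f|\le C_A\|f\|_{L^2}$, so a small enough neighbourhood of $\xi=0$ carries at most half of $\|\hat f\|^2_{L^2}$. Therefore $\cE$ defines on $\cH_A$ a norm equivalent to the $H^s$ norm. We denote by $G_A$ the reproducing kernel of $(\cH_A,\cE)$. The first step removes the dependence on $S$.

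\begin{lm}\label{green}
For every compact $A\subset\R$, the kernel $G_A$ is $\delta$-admissible.
\end{lm}

\begin{proof}
Let $\cH$ be the reproducing kernel Hilbert space of $K$. It consists of the real functions $\int e^{it\xi}g(\xi)\dd\xi$ in case \eqref{stat}, and $\int(e^{it\xi}-1)g(\xi)\dd\xi$ in case \eqref{incr}, with squared norm $\int|g|^2/S<\infty$.

Let $f$ be continuous, with compact support in $\R\setminus\{0\}$. If $f\in\cH$, taking the Fourier transform of $f'$ shows that $g=\hat f$ a.e. Conversely, if $\int|\hat f|^2/S<\infty$, then $\hat f$ is integrable and $\int\hat f=f(0)=0$, so $f\in\cH$. In both cases, then, $f\in\cH$ if and only if $f\in H^s(\R)$, and $\|f\|_\cH^2=\int|\hat f|^2/S$.

For small $\gep>0$, the map $f\mapsto f_\gep:=f((\cdot-1)/\gep)$ is thus a bijection from $\cH_A$ onto the functions of $\cH$ which vanish outside $1+\gep A$. Moreover
\[
\cE_\gep(f,f):=\gep^{2s-1}\|f_\gep\|_\cH^2=\int_\R|\hat f(\xi)|^2\,\frac{\gep^{2s}}{S(\xi/\gep)}\dd\xi .
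\]
By Lemma \ref{operations}(3), the reproducing kernel of $(\cH_A,\cE_\gep)$ is admissible.

For each $\eta>0$ there is $C_\eta$ such that $\big|1/S(\xi)-|\xi|^{2s}\big|\le\eta|\xi|^{2s}+C_\eta$ for all $\xi$. Hence
\[
|\cE_\gep(f,f)-\cE(f,f)|\le\eta\,\cE(f,f)+C_\eta\,\gep^{2s}\|\hat f\|_{L^2}^2 ,
\]
and $\cE_\gep(f,f)/\cE(f,f)\to1$ uniformly on $\cH_A\setminus\{0\}$. The dual norms, and therefore the reproducing kernels, converge as well.
\end{proof}

The interaction between disjoint intervals comes from the Fourier transform of $|\xi|^{2s}$, which away from the origin equals $-2\Gamma(1+2s)\sin(\pi s)|t|^{-1-2s}$, see \cite[Chapter II]{GS}. Thus, for $f,g\in H^s(\R)$ with disjoint compact supports,
\begin{equation}\label{nonlocal}
\cE(f,g)=\kappa\iint\frac{f(t)\,g(u)}{|t-u|^{\sigma}}\dd t\dd u,\qquad \sigma:=1+2s,\quad \kappa:=-\frac{\Gamma(\sigma)\sin(\pi s)}{2\pi^2}.
\end{equation}
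The sign of $\kappa$ alternates with $\lfloor s\rfloor$. We compensate for this by the choice of the quantity observed in each interval.

\begin{proof}[Proof of Theorem \ref{spectral}]
Define a Hilbert space $(V,\cE)$ and a non-zero continuous linear form $\ell$ on it as follows.
\begin{itemize}
\item If $\lfloor s\rfloor$ is odd, let $V:=\cH_{[-1,1]}$ and $\ell(f):=c_0f(0)$.
\item If $\lfloor s\rfloor$ is even, so that $s>2$, let $V:=\{f\in\cH_{[-1,1]}:f(0)=0\}$ and $\ell(f):=c_0f'(0)$.
\end{itemize}
Write $\ell=\cE(\phi,\cdot)$ with $\phi\in V$, and choose $c_0>0$ so that $\cE(\phi,\phi)=1$. The reflection $t\mapsto-t$ is an isometry of $V$, so $\phi$ is even in the first case and odd in the second. Being non-zero and compactly supported, $\phi$ has a first non-zero moment $\mu:=\int t^l\phi(t)\dd t$, and $l$ has the parity of $\phi$. In both cases
\begin{equation}\label{sign}
(-1)^l\kappa>0 .
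\end{equation}

Fix $x_1<\dots<x_n$ and let $R$ be large. Denote by $V_i,\ell_i,\phi_i$ the translates of $V,\ell,\phi$ by $Rx_i$. Let $C_R$ be the Gram matrix of $\ell_1,\dots,\ell_n$ in the dual of $(V_1+\dots+V_n,\cE)$.

We claim that $C_R$ is admissible. Set $A:=\bigcup_i[Rx_i-1,Rx_i+1]$. In the first case $\sum_iV_i=\cH_A$ and $C_R=c_0^2\,(G_A(Rx_i,Rx_j))_{i,j}$, so Lemma \ref{green} applies. In the second case the reproducing kernel $G$ of $\sum_iV_i$ is obtained by pinning $G_A$ at the points $Rx_i$. Since $H^s(\R)$ embeds into $C^{1,1/2}$,
\[
C_R=\lim_{h\to0}\ c_0^2\,h^{-2}\,\big(G(Rx_i+h,Rx_j+h)\big)_{i,j},
\]
and the claim follows from Lemma \ref{operations}.

We now expand $C_R$. Let $\langle\cdot,\cdot\rangle$ be the inner product on $\sum_iV_i$ which agrees with $\cE$ on each $V_i$ and makes these spaces orthogonal. Write $\cE(f,g)=\langle f,(I+B)g\rangle$. By \eqref{nonlocal}, $\|B\|=O(R^{-\sigma})$. Since the moments of $\phi$ of order less than $l$ vanish, Taylor's formula in \eqref{nonlocal} gives $\|B\phi_j\|=O(R^{-\sigma-l})$. Using $(I+B)^{-1}=I-B+B(I+B)^{-1}B$, we obtain
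\[
(C_R)_{ij}=\langle\phi_i,(I+B)^{-1}\phi_j\rangle=\mathbf 1_{i=j}-\langle\phi_i,B\phi_j\rangle+O(R^{-2\sigma-2l}).
\]
The middle term vanishes for $i=j$, and equals $\cE(\phi_i,\phi_j)$ for $i\neq j$. The integral $\iint(t-u)^m\phi(t)\phi(u)\dd t\dd u$ vanishes for $m<2l$, and equals $(-1)^l\binom{2l}{l}\mu^2$ for $m=2l$. Hence, with $\gamma:=\sigma+2l$,
\[
\cE(\phi_i,\phi_j)=cR^{-\gamma}|x_i-x_j|^{-\gamma}+o(R^{-\gamma}),\qquad
c:=(-1)^l\kappa\,\frac{\mu^2}{(l!)^2}\,\frac{\Gamma(\sigma+2l)}{\Gamma(\sigma)} .
\]
By \eqref{sign} we have $c>0$, and Corollary \ref{criterion} yields $\delta\in\N$.
\end{proof}

\begin{rk}
Both restrictions on $s$ enter through \eqref{sign}. For integer $s$ we have $\kappa=0$. For $s<1$ we have $\kappa<0$, and no derivative is available to reverse the sign. Theorem \ref{classification} shows that neither restriction can be removed.
\end{rk}

\subsection{Proof of Theorem \ref{local}}

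Let $\delta\in\W(K)$. By Theorem \ref{spectral}, it is enough to prove that $K_H$ is $\delta$-admissible on $\R$.

Set $U^\gep_t:=a_\gep(X_{t_0+\gep t}-X_{t_0})$, so that the covariance of $U^\gep$ converges to $K_H$. Let $\zeta:=X_{t_0}/\|X_{t_0}\|_{L^2}$, with $\zeta:=0$ if $X_{t_0}=0$, and let $g_\gep(t):=\E[U_t^\gep\zeta]$. Pinning $X$ at $t_0$ and rescaling shows that
\[
\E[U^\gep_tU^\gep_u]-g_\gep(t)g_\gep(u)
\]
is admissible. For each $t$, the numbers $g_\gep(t)$ stay bounded as $\gep\to0$. Along a subsequence, $g_\gep$ therefore converges on $\mathbb Q$ to a function $g$, and $K_H-g\otimes g$ is an admissible covariance on $\mathbb Q$.

Since this kernel is positive semi-definite, $g$ belongs to the reproducing kernel Hilbert space of $K_H$ on $\mathbb Q$. So $g(t)=\E[\beta_t\zeta']$, where $\beta$ is a fractional Brownian motion and $\zeta'$ lies in its Gaussian space. As $\eta\downarrow0$, the variables $\eta^{-H}\beta_{\eta t}$ have constant norm and converge weakly to $0$, because
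\[
\eta^{-H}K_H(\eta t,u)=O(\eta^{H}+\eta^{1-H})\qquad\text{for each }u.
\]
Hence $\eta^{-H}g(\eta t)\to0$ along rational $\eta$. By self-similarity, the admissible kernels $\eta^{-2H}(K_H-g\otimes g)(\eta t,\eta u)$ converge to $K_H$. Thus $K_H$ is admissible on $\mathbb Q$, and on $\R$ by continuity. \qed

\section{Mat\'ern and powered exponential covariances}\label{sec_families}

Two cases escape the previous section: integer values of $s$, and the analytic covariance $\exp(-|t-u|^2)$. They behave in opposite ways.

\subsection{The Markov case}

For $\delta>0$ with $\delta\ge k-1$, and positive semi-definite $\Sigma,\Omega\in\Sym_k$, there is a law on positive semi-definite matrices such that
\begin{equation}\label{noncentral}
\E\, e^{-\frac12\tr(\Theta W)}=\det(I+\Sigma\Theta)^{-\delta/2}\exp\Big(-\tfrac12\tr\big[\Omega\,\Theta(I+\Sigma\Theta)^{-1}\big]\Big)
\end{equation}
for all positive semi-definite $\Theta$. This is the non-central Wishart law, see \cite{Bru,GMM}. It has the following standard consequence.

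\begin{prop}\label{markov}
Let $K$ be the covariance of the first coordinate of a centred Gaussian Markov process $(Z_t)$ in $\R^k$. Then every $\delta>0$ with $\delta\ge k-1$ belongs to $\W(K)$.
\end{prop}

\begin{proof}
Fix $t_1<\dots<t_n$. Given the previous values, $Z_{t_i}$ is Gaussian with some covariance $\Sigma_i$ and with mean $A_iZ_{t_{i-1}}$, where $A_1=0$. Let $(W_i)$ be the Markov chain with $W_0=0$ whose $i$-th transition is \eqref{noncentral}, with $\Sigma=\Sigma_i$ and $\Omega=A_iW_{i-1}A_i^T$. Integrating successively over $W_n,\dots,W_1$, we find
\[
\E\exp\Big(-\frac12\sum_i\lambda_i(W_i)_{11}\Big)=F(\lambda)^\delta,
\]
where $F$ does not depend on $\delta$. The chain $Z_{t_i}Z_{t_i}^T$ satisfies \eqref{noncentral} with $\delta=1$, so the same computation gives $F(\lambda)=\det(I+\Lambda C)^{-1/2}$.
\end{proof}

\subsection{The analytic case}

Here we work with Taylor coefficients in place of intervals. Let $(e_i)_{i\ge0}$ be the canonical basis of $\ell^2$, and set $h(t):=\sum_it^ie_i/\sqrt{i!}$. Then $\langle h(t),h(u)\rangle=e^{tu}$ and
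\begin{equation}\label{taylor}
h(t)\otimes h(t)=\sum_{n\ge0}t^nP_n,\qquad (P_n)_{ij}:=\frac{\mathbf 1_{i+j=n}}{\sqrt{i!\,j!}},
\end{equation}
the series being entire in trace norm. Let $\mathcal L$ be the linear span of the finite matrices $P_n$.

\begin{lm}\label{lacunary}
For every $r\in\N$ there are positive definite operators $Q_N\in I+\mathcal L$ and linear maps $B_N:\Sym_r\to\mathcal L$ with the following property. If $\|\Theta\|<1$, then $Q_N+B_N(\Theta)\succ0$ for large $N$, and
\[
\lim_{N\to\infty}\frac{\det(Q_N+B_N(\Theta))}{\det Q_N}=\det(I+\Theta).
\]
\end{lm}

We prove this lemma in Appendix \ref{sec_appendix}.

\begin{thm}\label{gauss}
If $K(t,u)=\exp(-(t-u)^2/2)$ on $\R$, then $\W(K)=\N$.
\end{thm}

\begin{proof}
Let $\delta\in\W(K)$. By Lemma \ref{operations}(1) the kernel $e^{tu}$ is admissible. Let $Y$ be the corresponding process. For a finite sum $B=\sum_ic_i\,h(t_i)\otimes h(t_i)$ with $\|B\|<1$, Lemma \ref{operations}(2) gives
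\[
\E\exp\Big(-\frac12\sum_ic_iY_{t_i}\Big)=\det(I+B)^{-\delta/2}.
\]
By \eqref{taylor}, each $P_n$ is a limit in trace norm of finite differences of $h\otimes h$. Take the same finite differences of $Y$ and apply (L2). For each $m$ we obtain a random vector $(\eta_0,\dots,\eta_m)$ such that
\[
\E\exp\Big(-\frac12\sum_{n\le m}c_n\eta_n\Big)=\det\Big(I+\sum_{n\le m}c_nP_n\Big)^{-\delta/2}
\]
for $c$ near $0$. By (L1), this holds whenever $I+\sum c_nP_n\succ0$.

Given $N$, choose $m$ large and tilt this law by the coefficients of $Q_N-I$. We see that
\[
\Theta\mapsto\left(\frac{\det(Q_N+B_N(\Theta))}{\det Q_N}\right)^{-\delta/2}
\]
is the Laplace transform of a random element of $\Sym_r$, on the set where $Q_N+B_N(\Theta)\succ0$. By Lemma \ref{lacunary} and (L2), the assumption of Lemma \ref{gindikin} holds for every $r$. Hence $\delta\in\N$.
\end{proof}

\subsection{The classification}

Recall that $M_\nu$ is given by \eqref{stat} with $S(\xi)=(1+\xi^2)^{-\nu-1/2}$. We also set $E_\alpha(t,u):=\exp(-|t-u|^\alpha)$ for $t,u\in\R$.

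\begin{thm}\label{classification}
Let $\nu>0$ and $0<\alpha\le2$.
\begin{enumerate}
\item If $\nu\le1/2$, then $\W(M_\nu)=(0,\infty)$. If $\alpha\le1$, then $\W(E_\alpha)=(0,\infty)$.
\item If $\nu>1/2$ and $\nu\notin\N+1/2$, then $\W(M_\nu)=\N$. If $\alpha>1$, then $\W(E_\alpha)=\N$.
\item If $\nu\in\N+1/2$, then $[\nu-1/2,\infty)\subset\W(M_\nu)\subset[1,\infty)$. Each non-integer $\delta$ belongs to only finitely many of these sets.
\end{enumerate}
\end{thm}

\begin{proof}
(1) In both cases $1/S$ is a Bernstein function of $\xi^2$. This is clear for $M_\nu$. For $E_\alpha$, complete monotonicity of $e^{-t^\alpha}$ gives $e^{-|t|^\alpha}=\int e^{-y|t|}\rho(\mathrm dy)$, with $\rho$ a probability measure on $(0,\infty)$. So $S$ is a Stieltjes function of $\xi^2$, and its reciprocal is a Bernstein function \cite[Theorem 7.3]{SSV}. Each covariance is therefore the Green function of a killed subordinate Brownian motion. By \cite{EK06}, a Gaussian process whose covariance is the Green function of a transient symmetric Markov process has an infinitely divisible square. This means that $\W=(0,\infty)$.

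(2) For $M_\nu$, apply Theorem \ref{spectral} with $s=\nu+1/2$. For $1<\alpha<2$, apply Theorem \ref{local} with $H=\alpha/2$. The case $\alpha=2$ is Theorem \ref{gauss}, after a change of time scale.

(3) Let $k:=\nu+1/2\ge2$. The process solves $(1+\partial_t)^kX=$ white noise, so $(X,X',\dots,X^{(k-1)})$ is Markov. Proposition \ref{markov} gives the first inclusion.

For the second, write $X_{\pm h}=\rho_hX_0+\zeta_{\pm h}$, with $\zeta_{\pm h}$ independent of $X_0$. As $h\to0$ we have $\rho_h\to1$ and $\zeta_{\pm h}/h\to\pm X_0'$ in $L^2$. Reweight the law of $X$ by $\exp(-X_0^2/2h^2)$, which is a tilt as in Lemma \ref{operations}(2). The covariance of $h^{-1}(X_{-h},X_0,X_h)$ then converges to the Gram matrix of $(1,-b)$, $(1,0)$, $(1,b)$, where $b:=\|X'_0\|_{L^2}>0$. Corollary \ref{gram} with $r=2$ gives $\delta\ge1$.

Finally, $M_\nu(2\sqrt\nu\,t,2\sqrt\nu\,u)/M_\nu(0,0)\to E_2(t,u)$ as $\nu\to\infty$, because $(1+\xi^2/4\nu)^{-\nu-1/2}\to e^{-\xi^2/4}$ in $L^1$. A dimension which is admissible for infinitely many $\nu\in\N+1/2$ is thus admissible for $E_2$, and is an integer.
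\end{proof}

\section{Open problems}\label{sec_open}

Theorem \ref{classification} gives $\W(M_{3/2})=[1,\infty)$. For $\nu=5/2,7/2,\dots$ it leaves the non-integer dimensions in $(1,\nu-1/2)$ undecided. The Wishart chain used in Proposition \ref{markov} does not exist in this range, but only one of its entries is needed. We do not know whether $\W(M_\nu)=\N\cup[\nu-1/2,\infty)$.

Neither of our two methods applies to band-limited covariances in general. An example of interest is $K(t,u)=J_0(t-u)$, where $J_0$ is the Bessel function. This is the covariance of the planar random wave along a line, and we do not know whether it admits a non-integer dimension.

Finally, our proofs involve a long succession of limits. For $H>1/2$ and $\delta\notin\N$, they show that \eqref{laplace} fails to define a law for some finite set of times, and such a set must have more than $\delta+1$ elements. It would be useful to know its minimal size, and in particular whether this size grows polynomially in $\delta$.

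\appendix

\section{Proof of a technical result}\label{sec_appendix}

\begin{proof}[Proof of Lemma \ref{lacunary}]
The plan is to choose $Q_N$ almost degenerate near $r$ basis vectors whose indices satisfy no short additive relation. Set
\[
c:=\frac1{100r},\qquad L:=400r^2,\qquad d:=8L+5,\qquad k_a:=aN+d^a\quad(1\le a\le r).
\]
All estimates below hold for $N$ large, with constants depending only on $r$. If $n\in\Z^r$, then
\begin{equation}\label{norelation}
\sum_an_ak_a=0\quad\text{and}\quad\sum_a|n_a|<d\qquad\Longrightarrow\qquad n=0 .
\end{equation}
Indeed, for large $N$ the relation forces $\sum_an_ad^a=0$, and the first non-zero $n_a$ would then be divisible by $d$.

We work on the span of $e_0,\dots,e_{2k_r}$, which has dimension $O(N)$, and we identify symmetric matrices with bilinear forms. Let
\[
B_{ab}:=\sqrt{k_a!\,k_b!}\;P_{k_a+k_b}.
\]
This matrix is supported on one anti-diagonal, its entries are non-negative, and $B_{ab}(e_{k_a},e_{k_b})=1$. The square of each entry is a ratio of two binomial coefficients of order $k_a+k_b$, so $\|B_{ab}\|\le2^{k_r}\le e^{rN}$. For $k=k_a\le2rN$ and $0\le m\le k$,
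\begin{equation}\label{decay}
(B_{aa})_{k-m,k+m}=\prod_{j=1}^m\Big(1-\frac m{k+j}\Big)^{1/2}\le\exp\Big(-\frac{m^2}{8rN}\Big).
\end{equation}
In particular $\|B_{aa}\|=1$. We call the entry \eqref{decay} and its transpose \emph{near} if $m\le N/3$, and \emph{far} otherwise. Far entries are at most $e^{-N/(72r)}$.

\emph{Step 1: approximate null vectors.} For $\tau\in[0,1]^r$, set
\[
Q:=I-\sum_a(1-\tau_a)B_{aa}.
\]
The estimates which follow are uniform in $\tau$. Let $F$ be the span of the $e_i$ with $i\notin\{k_1,\dots,k_r\}$. Write the compression of $Q$ to $F$ as $Q_F=Q_0-A$, where $A$ collects the far entries. Then $A$ has non-negative entries and $\|A\|\le re^{-N/(72r)}$.

The windows $[k_a-N/3,k_a+N/3]$ are disjoint. So $Q_0$ is a direct sum of blocks $(1)$ and $\left(\begin{smallmatrix}1&-\theta\\-\theta&1\end{smallmatrix}\right)$ with $0\le\theta\le e^{-1/(8rN)}$. Hence $Q_0^{-1}$ has non-negative entries and norm $O(N)$. It follows that $Q_F\succ0$ and $\|Q_F^{-1}\|=O(N)$.

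Let $u_a$ be the component of $-Qe_{k_a}$ in $F$. It comes from far entries only, so its coordinates are non-negative and $|u_a|\le re^{-N/(72r)}$. Define
\begin{equation}\label{neumann}
v_a:=e_{k_a}+w_a,\qquad w_a:=Q_F^{-1}u_a=\sum_{m\ge0}(Q_0^{-1}A)^mQ_0^{-1}u_a .
\end{equation}
Then $v_a$ is $Q$-orthogonal to $F$, its coordinates are non-negative, and $|w_a|\le e^{-cN}$. Consequently
\begin{equation}\label{diagonal}
B_{ab}(v_a,v_b)\ge1\ \text{ for all }a,b,\qquad B_{bb}(v_a,v_a)=O(e^{-cN})\ \text{ for }a\ne b.
\end{equation}

Set $\gep:=e^{-3rN}$. We have $Q(v_a,v_a)=\tau_a-\langle u_a,w_a\rangle$, and the map $\tau\mapsto(\gep+\langle u_a,w_a\rangle)_a$ sends $[0,1]^r$ continuously into itself. By Brouwer's theorem we can fix $\tau$ such that $Q(v_a,v_a)=\gep$ for all $a$. This choice defines $Q_N:=Q$.

\emph{Step 2: the cross terms.} Let $v'_a$ be obtained by keeping only the terms $m<L$ in \eqref{neumann}. Then $|v_a-v_a'|\le e^{-cLN}=e^{-4rN}$. Every index $i$ in the support of $v_a'$ is obtained from $k_a$ by at most $2L$ reflections $i\mapsto2k_b-i$. Denoting by $\mathbf 1_a$ the $a$-th unit vector of $\Z^r$, we can thus write
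\[
i=\sum_bn_bk_b,\qquad n\equiv\mathbf 1_a\pmod 2,\qquad\sum_b|n_b|\le4L+1 .
\]
Let $i$ and $j$ lie in the supports of $v'_a$ and $v'_b$ respectively. By \eqref{norelation}, the equality $i=j$ implies $a=b$. Likewise, $i+j=k_{a'}+k_{b'}$ implies $\mathbf 1_a+\mathbf 1_b\equiv\mathbf 1_{a'}+\mathbf 1_{b'}\pmod2$. This congruence means that either $\{a,b\}=\{a',b'\}$, or else $a=b$ and $a'=b'$.

In particular $Q(v'_a,v'_b)=0$ for $a\ne b$, so that
\begin{equation}\label{crossQ}
Q(v_a,v_b)=O(e^{-4rN})=o(\gep),\qquad a\ne b .
\end{equation}
If the congruence fails, then $B_{a'b'}(v_a',v_b')=0$, and so $B_{a'b'}(v_a,v_b)=O(e^{-3rN})$. Together with \eqref{diagonal}, this gives
\begin{equation}\label{crossB}
B_{a'b'}(v_a,v_b)\to0\qquad\text{whenever }\{a,b\}\ne\{a',b'\}.
\end{equation}

\emph{Step 3: the limit.} Define
\[
B_N(\Theta):=\gep\sum_{a\le b}\Theta_{ab}\,\frac{B_{ab}}{B_{ab}(v_a,v_b)} .
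\]
We use the basis formed by the vectors $\gep^{-1/2}v_a$ and a $Q_F$-orthonormal basis of $F$. The vectors of the latter have norm $O(\sqrt N)$. By \eqref{crossQ}, the form $Q_N$ has matrix $(I+o(1))\oplus I$ in this basis, so it is positive definite. By \eqref{diagonal} and \eqref{crossB}, the upper left $r\times r$ block of $B_N(\Theta)$ tends to $\Theta$. Its $O(N^2)$ other entries are $O(N\gep^{1/2}e^{rN})=O(Ne^{-rN/2})$, so their contribution tends to $0$ in trace norm. Positive definiteness and the ratio of the two determinants do not depend on the basis, and the lemma follows.
\end{proof}

\end{document}
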